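\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\kbar}{\bar{k}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\divis}{div}

\begin{document}

\title[The isogeny in two-cover descent]{A short proof of the isogeny theorem in two-cover descent for genus 2 curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Two-cover descent on a genus 2 curve with a rational Weierstrass point leads to a family of genus 5 curves. Hast gave equations for these curves and an explicit isogeny from each of their Jacobians to the restriction of scalars of an elliptic curve. We give a short, self-contained proof of these results, for every twist and over every field of characteristic other than 2. The curves are identified by comparing two degrees, and the isogeny theorem follows by pushing forward divisors of the form $P + \sigma(P)$, where $\sigma$ changes the sign of one coordinate. We also show that Hast's isogeny is twice an isogeny of degree 32.
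\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}
Let $C$ be a curve of genus $2$ over a number field $k$, with Jacobian $J$. When the rank of $J(k)$ is too large for Chabauty's method, one can try to find $C(k)$ by lifting its points to finitely many covering curves. This is most effective when the covers map to elliptic curves over extensions of $k$, because elliptic Chabauty then becomes available.

Suppose that $C$ is given by $y^2 = (x - \alpha) g(x)$ with $\alpha \in k$ and $\deg g = 5$. Use the point $(\alpha, 0)$ to embed $C$ in $J$, and put $W = [2]^{-1}(C)$. Hast \cite{Hast} performs descent with a family of twists $Z_\delta$ of the genus $5$ curve $W/\{\pm 1\}$. He gives equations for $Z_\delta$, for its map to the $x$-line, and for a map to a genus one curve $D_\delta$ over the algebra $B = k[w]/\langle g(w) \rangle$. His main theorem \cite[Thm.~4.4]{Hast} states that the resulting homomorphism
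\[
\Phi\colon \Jac(Z_\delta) \to \Res_k^B(\Jac(D_\delta))
\]
is an isogeny. He obtains the equations from the tropes of the Kummer surface of $J$. For the isogeny, he spreads $\Phi$ out over a parameter space, applies flatness theorems for abelian schemes, and passes to a fiber whose five elliptic factors are pairwise non-isogenous.

This paper proves the same theorem, with the same formulas, by a direct argument that uses no result of \cite{Hast}. Over an algebraic closure, $Z_\delta$ is the curve $u_i^2 = s - \omega_i t$, where $\omega_1, \dots, \omega_5$ are the roots of $g$, and $D_\delta$ splits into five double covers $D_j$ of $\proj^1$. Let $\sigma_i$ change the sign of $u_i$. Then $P + \sigma_i(P)$ maps to twice a point on $D_i$, and to a fiber of $D_j \to \proj^1$ for each $j \neq i$. As $P$ moves, its image therefore sweeps out the $i$th factor of the target and stays constant in the other four. So $\Phi$ is surjective, and both sides have dimension $5$.

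Much of the surrounding material is known. Bruin and Flynn \cite{BF} construct $W$ by adjoining square roots, and Definition \ref{def:curve} has the shape of the descent equations of Bruin and Stoll \cite{BS}. The map $p$ of section \ref{section:map} comes from \cite[Ch.~16]{CF} and \cite{FTvL}. Intersections of diagonal quadrics go back to Humbert and Edge \cite{Edge}, and it is classical that in genus $5$ their Jacobians split into five elliptic curves; see also Bremner \cite{Bremner}. Carvacho, Hidalgo, and Quispe \cite{CHQ} derive this splitting from the Kani--Rosen theorem \cite{KR}. Auffarth, Lucchini Arteche, and Rojas \cite{ALR} derive it using the group algebra decomposition of the Jacobian. The treatment closest to ours is that of Stoll \cite[\S2]{Stoll}, who composes pullbacks and pushforwards along the quotients by the $\sigma_i$ and shows that the mixed compositions vanish because the factors are generically non-isogenous. The operator $1 + \sigma_i$ is implicit in all three. Our simplification is to evaluate $\Phi$ on it directly. No deformation, decomposition theorem, or auxiliary quotient of $Z_\delta$ is then needed, and the conclusion concerns the map $\Phi$ itself, so it holds over $k$ without a further descent argument.

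In section \ref{section:curves}, we define $Z_\delta$ by equations and compute its genus. In section \ref{section:map}, we identify it with $W/\{\pm 1\}$. In section \ref{section:genus-one}, we construct the maps to genus one curves and prove the main theorem (Theorem \ref{thm:jacobian}); as a complement, we determine the degree of $\Phi$. Section \ref{section:example} contains an example.

\section{Genus 5 curves as intersections of quadrics}
\label{section:curves}
From here on, $k$ is any field with $\operatorname{char} k \neq 2$, and $\kbar$ is an algebraic closure. Let $C\colon y^2 = f(x)$, where
\[
f(x) = \sum_{m=0}^{6} f_m x^m = (x - \alpha) g(x) \in k[x]
\]
is separable of degree $6$ and $\alpha \in k$. Let $\omega_1, \dots, \omega_5 \in \kbar$ be the roots of $g$. Put $L = k[X]/\langle f(X) \rangle$, and let $L_0$ be the five-dimensional ideal of elements $\xi$ with $\xi(\alpha) = 0$. Fix any $\delta \in L^*$.

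\begin{definition}
\label{def:curve}
Define quadratic forms $s, t, q_2, q_3, q_4$ in $\xi \in L_0$, with coefficients in $k$, by
\[
\delta \xi^2 = (X - \alpha)(-s + tX + q_2 X^2 + q_3 X^3 + q_4 X^4).
\]
Let $Z_\delta \subset \proj(L_0) \cong \proj^4$ be the subscheme $q_2 = q_3 = q_4 = 0$.
\end{definition}

Equivalently, treating $s$ and $t$ as two further variables, the affine cone over $Z_\delta$ is the scheme of solutions $(\xi, s, t) \in L_0 \times \mathbf{A}^2$ of
\begin{equation}
\label{eqn:curve}
\delta \xi^2 = (X - \alpha)(tX - s).
\end{equation}
Over $\kbar$, the linear forms $u_i = \xi(\omega_i) \sqrt{\delta(\omega_i)/(\alpha - \omega_i)}$ are coordinates on $L_0$. Evaluation at the $\omega_i$ turns \eqref{eqn:curve} into the equivalent system
\begin{equation}
\label{eqn:diagonal}
u_i^2 = s - \omega_i t \qquad (i = 1, \dots, 5).
\end{equation}

\begin{proposition}
\label{prop:smooth}
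The scheme $Z_\delta$ is a smooth, geometrically irreducible canonical curve of genus $5$, and $\bar{\pi}_\delta = (s : t)$ is a morphism $Z_\delta \to \proj^1$ of degree $16$.
\end{proposition}
\begin{proof}
In \eqref{eqn:diagonal}, the vanishing of two of the $u_i$ forces $s = t = 0$, which in turn forces all the $u_i$ to vanish. So at a nonzero solution, $(s, t) \neq (0, 0)$ and at most one $u_i$ is zero. At such a point, a relation
\[
\sum_{i} c_i (2u_i\, du_i - ds + \omega_i\, dt) = 0
\]
gives $c_i u_i = 0$ for all $i$ and $\sum c_i = 0$, so all $c_i = 0$. By the Jacobian criterion, $Z_\delta$ is smooth of dimension one.

A smooth complete intersection of three quadrics in $\proj^4$ is geometrically connected, has degree $8$, and has canonical sheaf $\mathcal{O}(1)$ \cite[Ch.~II, Ex.~8.4]{Hartshorne}, so its genus is $5$. The quadrics $s$ and $t$ have no common zero on $Z_\delta$, so they define a morphism of degree $2 \cdot 8$.
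\end{proof}

\begin{remark}
\label{remark:coordinates}
Here is the translation into the coordinates of \cite{Hast}. Write $\xi = \sum_{a=1}^{6} v_a g_a$, where $g_a = \sum_{m \geq a} f_m X^{m-a}$. In the basis $1, X, \dots, X^5$, let $R$ be the matrix of multiplication by $X$, and let $T$ have columns $g_1, \dots, g_6$. Hast uses the quadratic forms $Q_j$ in $v_1, \dots, v_6$ with matrices $f_6 \delta(R) R^j T$.

Let $\lambda\colon L \to k$ be the coefficient of $X^5$, and let $1 \leq a, b \leq 6$. Then $\lambda(g_a X^{b-1})$ is $f_6$ if $a = b$ and is $0$ otherwise. (For $b \leq a$, look at the degree; for $b > a$, first substitute $X^a g_a = -\sum_{m < a} f_m X^m$.) Hence the $(a, b)$ entry of the matrix above is $\lambda(g_a \delta X^j g_b)$, that is, $Q_j(\xi) = \lambda(X^j \delta \xi^2)$.

The equations $Q_0 = Q_1 = Q_2 = 0$ of the desingularized twisted Kummer surface thus say that $\delta \xi^2$ has degree at most $2$. So $Z_\delta$ is the section of this surface by the hyperplane $\sum g_a(\alpha) v_a = 0$, whose coefficients are those of $g$ by Horner's rule. Applying $\lambda$ to $X^3$ and $X^4$ times \eqref{eqn:curve} shows that on $Z_\delta$,
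\begin{equation}
\label{eqn:coordinates}
t = Q_3, \qquad f_6 s = -(f_5 + f_6 \alpha) Q_3 - f_6 Q_4.
\end{equation}
\end{remark}

\section{The twisted duplication map}
\label{section:map}
We next check that $Z_\delta$ and $\bar{\pi}_\delta$ are the curve and the map that arise in descent. This is a geometric assertion, so we work over $\kbar$ throughout the section. Let $P_\alpha = (\alpha, 0)$, let $K_C \sim 2P_\alpha$ be the polar divisor of $x$, and regard $C$ as a curve in $J$ via $P \mapsto [P - P_\alpha]$. The curve $W = [2]^{-1}(C)$ is stable under $-1$, and it is smooth because it is \'etale of degree $16$ over $C$.

Each nonzero $Q \in J$ equals $[R_1 + R_2 - K_C]$ for a unique effective divisor $R_1 + R_2$. Setting
\[
\kappa(Q) = (X - x(R_1))(X - x(R_2)),
\]
with $X - \infty$ read as $1$, gives a morphism $\kappa\colon J \setminus \{0\} \to \proj(L)$ with $\kappa(-Q) = \kappa(Q)$.

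We recall the standard square root of $\kappa(2Q)$ \cite[Ch.~16]{CF}, \cite[\S4]{FTvL}. For general $Q$, let $U = (X - x(R_1))(X - x(R_2))$, and let $M$ be the polynomial of degree at most $3$ such that $y - M(x)$ vanishes doubly at $R_1$ and $R_2$. Define a rational map $p\colon J \dashrightarrow \proj(L)$ by $p(Q) = M(X)/U$. We have
\[
\divis(y - M(x)) = 2R_1 + 2R_2 + S_1 + S_2 - 3K_C
\]
for some points $S_1, S_2$, and $[S_1 + S_2 - K_C] = -2Q$. Taking the norm to $\kbar(x)$ shows that $M^2 - f$ is a nonzero scalar multiple of the polynomial $U^2 \kappa(2Q)$. Replacing $Q$ by $-Q$ only changes the sign of $M$. Thus, in $\proj(L)$,
\begin{equation}
\label{eqn:square-root}
p(Q)^2 = \kappa(2Q), \qquad p(-Q) = p(Q).
\end{equation}

Choose $\eps \in L \otimes_k \kbar$ with $\eps^2 = \delta$, and put $p_\delta = \eps^{-1} p$. By construction, the two-covering of $J$ attached to $\delta$ in \cite[\S7]{FTvL} becomes $[2]\colon J \to J$ over $\kbar$, and its map to $\proj(L)$ becomes $p_\delta$. Hast defines his curve to be $p_\delta(W)$, and his map to $\proj^1$ to be $p_\delta(Q) \mapsto x(2Q)$. The next theorem shows that these agree with ours. Together with Remark \ref{remark:coordinates}, it gives \cite[Thms.~2.2 and 3.1]{Hast}.

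\begin{theorem}
\label{thm:map}
The map $p_\delta$ induces an isomorphism $W/\{\pm 1\} \to Z_\delta$, and it makes the following square commute:
\[
\xymatrix{
  W \ar[r]^{[2]} \ar[d]_{p_\delta} & C \ar[d]^{x} \\
  Z_\delta \ar[r]^{\bar{\pi}_\delta} & \proj^1
}
\]
\end{theorem}
\begin{proof}
A rational map from a smooth surface to projective space is defined outside a finite set, and squaring is a morphism on $\proj(L)$ because $L \otimes_k \kbar \cong \kbar^6$. So \eqref{eqn:square-root} holds at all but finitely many points of $J$. If $Q \in W$ is such a point, then $2Q = [P + P_\alpha - K_C]$ with $P \in C$, and therefore
\[
\delta\, p_\delta(Q)^2 = (X - \alpha)(X - x(P)) \quad \text{in } \proj(L).
\]
Evaluating at $\alpha$ shows that $p_\delta(Q) \in \proj(L_0)$. By \eqref{eqn:curve}, it is a point of $Z_\delta$ above $x(P)$. Since $W$ is smooth, $p_\delta$ extends to a morphism $W \to Z_\delta$ making the square commute.

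Now $x \circ [2]$ is finite of degree $32$ and $\bar{\pi}_\delta$ has degree $16$, so $p_\delta$ is finite of degree $2$. By \eqref{eqn:square-root}, it factors through $W \to W/\{\pm 1\}$, which also has degree $2$ because $J[2]$ is finite. Hence $W/\{\pm 1\} \to Z_\delta$ is a finite morphism of degree one between smooth curves, and so is an isomorphism.
\end{proof}

The ramification \cite[Thm.~3.2]{Hast} can also be read off, although the main theorem does not need it.

\begin{proposition}
\label{prop:ramification}
The map $\bar{\pi}_\delta$ is branched exactly over $\omega_1, \dots, \omega_5$. Its fiber over $\omega_i$ is twice the hyperplane section $\xi(\omega_i) = 0$, and this section has $8$ distinct points.
\end{proposition}
\begin{proof}
Fix $(s, t) \neq (0, 0)$. The points above $(s : t)$ are the solutions $(u_1, \dots, u_5)$ of \eqref{eqn:diagonal} up to a common sign. There are $8$ of them if $s = \omega_i t$ for some $i$, and $16$ otherwise. The fiber over $\omega_i$ is cut out by $s - \omega_i t = u_i^2$.
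\end{proof}

\section{Maps to genus one curves}
\label{section:genus-one}
Let $\omega$ be a root of $g$, and let $K = k(\omega)$. Write $g(x) = (x - \omega) h(x)$ and $H(x, z) = z^4 h(x/z)$. Put
\[
Y_\omega(\xi) = \prod_{h(\beta) = 0} \xi(\beta).
\]
This is the norm of $\xi$ from $K[X]/\langle h(X) \rangle$ to $K$, so it is a quartic form over $K$. Since $h$ is a separable quartic and $Y_\omega(\delta) h(\alpha) \neq 0$, the equation
\[
Y_\omega(\delta)\, y^2 = h(\alpha) H(x, z)
\]
defines a smooth genus one curve $D_{\delta, \omega} \subset \proj(1, 2, 1)$, and $(x : z)$ makes it a double cover of $\proj^1$.

\begin{theorem}
\label{thm:genus-one}
The formula $\varphi_\omega(\xi) = (s : f_6 Y_\omega(\xi) : t)$ defines a surjective $K$-morphism $Z_\delta \to D_{\delta, \omega}$ whose composition with $(x : z)$ is $\bar{\pi}_\delta$.
\end{theorem}
\begin{proof}
Applying $f_6^2 Y_\omega$ to both sides of \eqref{eqn:curve} gives
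\[
Y_\omega(\delta) \bigl(f_6 Y_\omega(\xi)\bigr)^2 = f_6^2 \prod_{h(\beta) = 0} (\alpha - \beta)(s - \beta t) = h(\alpha) H(s, t).
\]
By Proposition \ref{prop:smooth}, the map is everywhere defined and nonconstant.
\end{proof}

Rescaling by $f_6$ with weights $(1, 2, 1)$ and substituting \eqref{eqn:coordinates} shows that $\varphi_\omega$ is the map of \cite[Thm.~4.1]{Hast}. We can now prove the main theorem.

\begin{theorem}
\label{thm:jacobian}
Write $B = k[w]/\langle g(w) \rangle$ as a product of fields $K_1 \times \dots \times K_r$, and let $w_\nu \in K_\nu$ be the image of $w$. Let $D_\delta = \coprod_\nu D_{\delta, w_\nu}$, a curve over $B$. Then the $k$-homomorphism
\[
\Phi\colon \Jac(Z_\delta) \to \Res_k^B(\Jac(D_\delta)) \cong \prod_{\nu=1}^{r} \Res_k^{K_\nu}(\Jac(D_{\delta, w_\nu}))
\]
induced by the maps $\varphi_{w_\nu}$ is an isogeny.
\end{theorem}
\begin{proof}
Both sides have dimension $5$, so it is enough to prove surjectivity over $\kbar$. Write $D_j = D_{\delta, \omega_j}$, $E_j = \Jac(D_j)$, and $\varphi_j = \varphi_{\omega_j}$. Since $B \otimes_k \kbar \cong \kbar^5$, the map becomes
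\[
\Phi = (\varphi_{1*}, \dots, \varphi_{5*})\colon \Jac(Z_\delta) \to E_1 \times \dots \times E_5.
\]

Fix $i$, and let $\sigma_i$ be the involution of $Z_\delta$ that negates $u_i$ and fixes $s$, $t$, and the other $u_m$. The $y$-coordinate of $\varphi_j$ is a constant times $\prod_{m \neq j} u_m$, so $\sigma_i$ fixes it if $j = i$ and negates it otherwise. Thus, for $P \in Z_\delta(\kbar)$, the divisor $\varphi_{j*}(P + \sigma_i P)$ is $2\varphi_i(P)$ if $j = i$, and is a fiber of $D_j \to \proj^1$ if $j \neq i$. Any two such fibers are linearly equivalent, so for all $P, P' \in Z_\delta(\kbar)$,
\begin{equation}
\label{eqn:key}
\Phi\bigl([P + \sigma_i P - P' - \sigma_i P']\bigr) = \bigl(0, \dots, 0,\; 2[\varphi_i(P) - \varphi_i(P')],\; 0, \dots, 0\bigr),
\end{equation}
with the displayed entry in position $i$. Since $\varphi_i$ is surjective and $D_i$ has genus one, $[\varphi_i(P) - \varphi_i(P')]$ runs through $E_i(\kbar)$, and so does its double. The image of $\Phi$ therefore contains each factor $E_i$, and $\Phi$ is surjective.
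\end{proof}

Hast found numerically that in characteristic zero the two abelian varieties are related by an isogeny of degree $32$ \cite[Rem.~4.5]{Hast}. We close the section by proving this and relating that isogeny to $\Phi$. For the quotients $Z_\delta/\langle \sigma_i \rangle$ used in the proof, the degree $32$ already appears in \cite[\S2]{Stoll} and \cite[Thm.~4.1]{ALR}.

\begin{proposition}
\label{prop:degree}
We have $\Phi = 2\Phi_0$ for a $k$-isogeny $\Phi_0$ of degree $32$. In particular, $\deg \Phi = 2^{15}$.
\end{proposition}
\begin{proof}
Over $\kbar$, let $\psi_i\colon Z_\delta \to F_i$ be the quotient by $\sigma_i$. The fixed points of $\sigma_i$ on $Z_\delta$ are the $8$ points with $u_i = 0$, so $F_i$ has genus one by Riemann--Hurwitz. The map $\varphi_i$ has degree $8$ and factors as $\rho_i \circ \psi_i$ with $\deg \rho_i = 4$. It is invariant under the eight sign changes of an even number of the $u_m$ with $m \neq i$. These act faithfully on $Z_\delta$, and the one that changes all four signs is $\sigma_i$. So $\rho_i$ is Galois with group $(\ZZ/2\ZZ)^2$. With compatible origins, it is therefore a separable isogeny with kernel $F_i[2]$, whence $\rho_{i*} = 2\theta_i$ for an isomorphism $\theta_i\colon \Jac(F_i) \to E_i$.

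Put $\Psi = (\psi_{1*}, \dots, \psi_{5*})$ and $\Phi_0 = (\prod \theta_i) \circ \Psi$. Then $\Phi = \Phi_0 \circ [2]$, and $\Phi_0$ is defined over $k$ because $\Phi$ and $[2]$ are. Pushforward and pullback are dual under the canonical polarizations of Jacobians, so $\Psi^\vee = \sum \psi_i^*$. Equation \eqref{eqn:key} says that $\Phi \circ \psi_i^*$ is $2\rho_{i*} = 4\theta_i$ in position $i$ and zero elsewhere. Since groups of homomorphisms of abelian varieties are torsion-free, $\Psi \circ \Psi^\vee = [2]$. An isogeny has the same degree as its dual, so $(\deg \Psi)^2 = 2^{10}$ and $\deg \Phi_0 = \deg \Psi = 32$.
\end{proof}

\section{An example}
\label{section:example}
Equation \eqref{eqn:curve} makes it possible to check points by hand. Take $k = \QQ$, $\alpha = 0$, $\delta = 1$, and
\[
g(x) = x^5 + 4x^4 + 4x^3 - 8x^2 - 4x + 4,
\]
which gives the curve of \cite[Thm.~6.1]{Hast}. We have
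\[
(X^3 + 4X^2 + 2X - 4)^2 = (X + 4) g(X) + X(8X - 4).
\]
Hence $\xi = g(X) + X^3 + 4X^2 + 2X - 4$, which lies in $L_0$, satisfies $\xi^2 = X(8X - 4)$ in $L$. It is therefore a rational point of $Z_1$ above $(4 : 8)$. In the basis of Remark \ref{remark:coordinates}, $\xi = g_1 + g_3 - 2g_5 + 12g_6$. This is the point $(v_1 : \dots : v_5) = (-1 : 0 : -1 : 0 : 2)$, whose image $1/2$ was found by computer in \cite{Hast}.

\end{document}
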